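\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Fast-forwarding of tridiagonal and grid Hamiltonians on a quantum computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Standard circuits for a sparse Hamiltonian with $N$ arbitrary entries read these entries
again at every time step, so their size is the product of $N$ and the evolution time.
We make the dependence on time polylogarithmic for tridiagonal matrices and for their
analogues on grids. The main step is a general reduction: if a classical circuit of size
$S$ solves the shifted systems $(H-z)x=v$, then $e^{-iHt}$ has a quantum circuit with
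$(S+N)\,\mathrm{polylog}(N\norm{H}t/\epsilon)$ gates and error $\epsilon$. No oracle,
quantum memory device or assumption on the spectrum is needed. Combined with nested
dissection, this gives $N$, $N^{9/8+\gamma}$ and $N^{3/2+\gamma}$ gates in one, two and
three dimensions, for any $\gamma>0$ and up to the same logarithmic factors. A second
construction simulates every tridiagonal Hamiltonian on exactly $\log_2N$ qubits with
$O(N\log N\log^2(N\norm{H}t/\epsilon))$ gates, which is optimal up to logarithmic factors.
For the wave equation with an arbitrary speed profile and time $T$, the gate count falls
from $N^2T$ to $N$ in one dimension and from $N^{3/2}T$ to $N^{9/8+\gamma}$ in two.
\end{abstract}

\maketitle

\section{Introduction}

The cost of Hamiltonian simulation is usually quoted as a number of oracle queries, and in
that measure it is essentially linear in the evolution time \cite{BACS,LowChuang}. When
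the Hamiltonian is a discretized differential operator with variable coefficients, the
oracle is a table of about $N$ numbers, where $N$ is the dimension. It has to be built from
gates, and it then dominates the cost.

Arseniev, Guskov, Sengupta, Biamonte and Zacharov \cite{Arseniev} avoided oracles for
tridiagonal matrices of size $N=2^n$. They sorted the Pauli strings of such a matrix into
$2n+1$ commuting sets and applied a product formula of order $p$. Their circuit has no
ancillas, and its gate count is
\begin{equation}
 O\!\left(5^p\,n^2N\,\norm{H}t\,\bigl(n\norm{H}t/\epsilon\bigr)^{1/p}\right).
 \label{eq:old}
\end{equation}
They named the five- and seven-diagonal matrices of two- and three-dimensional problems as
the next case to study. The decomposition was later extended to band matrices
\cite{ArsenievBand}. Up to logarithms, qubitization with a table lookup needs
$N\norm{H}t$ gates \cite{LowChuang,ZhangYuan}, or $\sqrt N\norm{H}t$ $T$ gates \cite{Li}.
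Much cheaper time steps exist for constant or piecewise linear coefficients
\cite{Suau,Sato,Shokry}, but that saving disappears for arbitrary entries. One can also
ignore the structure and synthesize $e^{-iHt}$ with $O(N^2)$ gates \cite{SBM}. For
arbitrary entries, the best gate count known to us is thus $\min(N\norm{H}t,N^2)$ up to
logarithms, already for tridiagonal matrices.

Here we show that simulation for any time costs about as much as one classical solution of
a linear system with the matrix $H-z$. Each eigencomponent of the state locates its own
eigenvalue by bisection, choosing its own shifts $z$, and one reversible solver serves all
components in superposition. This gives nearly linear gate count in one dimension, and
$N^{\omega/2}$ and $N^{2\omega/3}$ gates in two and three dimensions, where $\omega$ is an
exponent for matrix multiplication. For band matrices we also give a circuit without
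ancillas. It improves Eq.~\eqref{eq:old} in the setting of Ref.~\cite{Arseniev} and is
nearly optimal.

Several ingredients come from earlier work. Atia and Aharonov showed that precise energy
measurement yields fast-forwarding \cite{Atia}. Hadamard tests and binary search for an
energy are standard \cite{Kitaev,LinTong}. We run a classical algorithm on amplitudes
through the single-excitation Gaussian encoding of Nehoran, Slote and Yuen \cite{NSY},
in the form of a change of coordinates, as in Yuan, Zi and Zhang \cite{YZZ}. Those works
concern the synthesis of arbitrary unitaries. Nested dissection is due to George
\cite{George,LRT}. The circuit without ancillas adapts classical divide-and-conquer
eigensolvers \cite{Cuppen,GuEisenstat,Vogel}. In related work, Ref.~\cite{Shen} builds
resolvents from time evolution, which is the opposite of our reduction, and
Ref.~\cite{TangLai} gives subnormalized block encodings of hierarchical matrices. To our
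knowledge, the reduction and the resulting gate counts are new.

Section~\ref{sec:notation} fixes the model. Section~\ref{sec:shifted} treats shifted
systems, and Sec.~\ref{sec:circuit} turns them into a simulation circuit.
Section~\ref{sec:band} removes the ancillas for band matrices, and Sec.~\ref{sec:wave}
applies the results to the wave equation. The proofs are collected in the Appendix.

\section{Notation and definitions}\label{sec:notation}

We write $\norm{\cdot}$ for the Euclidean and spectral norms and $\norm{\cdot}_F$ for the
Frobenius norm. The submatrix of $A$ with rows $I$ and columns $I'$ is $A[I,I']$. Gates
are CNOTs and arbitrary one-qubit unitaries, with no restriction on connectivity. A circuit
$\mathcal C$ \emph{implements $U$ with error $\epsilon$} if
\begin{equation}
 \norm{\mathcal C(\psi\otimes\ket{0\cdots0})-(U\psi)\otimes\ket{0\cdots0}}\le\epsilon
 \quad\text{for all unit vectors }\psi .
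\end{equation}
Errors add under composition, and $\mathcal C^\dagger$ implements $U^\dagger$ with the same
error.

Throughout, $H$ is Hermitian of size $N=2^n$. After rescaling we assume $\norm{H}\le1$,
$t\ge1$ and $0<\epsilon\le1/10$. We put
\begin{equation}
 b=\lceil\log_2(Nt/\epsilon)\rceil ,
\end{equation}
and $\tO(\cdot)$ hides a fixed power of $b$.

A matrix has \emph{bandwidth} $d\ge1$ if $H_{ij}=0$ for $|i-j|>d$. A \emph{grid matrix} has
$q$ basis states at each site of $\{1,\dots,L\}^D$ and couples two sites only if each of
their coordinates differs by at most one. The dimension $D$ is fixed. Padding with zeros
makes $q$ and $L$ powers of two, and $N=qL^D$. Three examples are relevant:
\begin{itemize}
\item A matrix of bandwidth $d$ is a grid matrix with $D=1$ and $q<2d$.
\item The symmetrized matrix
$\left(\begin{smallmatrix}0&B\\B^\dagger&0\end{smallmatrix}\right)$ of
Ref.~\cite{Arseniev}, with $B$ tridiagonal, has $D=1$ and $q=2$. Its bandwidth is $3$ when
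the block index is taken as the lowest bit.
\item Five- and seven-point stencils have $D=2$ and $D=3$. Any wider fixed stencil is
covered by merging neighbouring sites, which increases $q$ by a constant factor.
\end{itemize}

We fix $\omega\in(2,3]$ such that $m\times m$ matrices with $k$-bit integer entries can be
multiplied by Boolean circuits of size $m^\omega(k+\log m)^{O(1)}$. Every number above the
exponent of matrix multiplication qualifies, since the recursive use of a fixed rational
bilinear identity lengthens the integers by only $O(\log m)$ bits. Strassen's identity
gives $\omega=\log_27$ \cite{Strassen}. By a recent result of OpenAI \cite{OpenAI}, made
constructive for integer matrices by Pass \cite{Pass}, any $\omega>9/4$ is allowed.

\section{Shifted systems}\label{sec:shifted}

For nonreal $z$, the Cayley transform
\begin{equation}
 C_z=(H-\bar z)(H-z)^{-1}=1+(z-\bar z)(H-z)^{-1},\qquad C_z^\dagger=C_{\bar z},
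 \label{eq:cayley}
\end{equation}
is unitary. Its eigenphases resolve the spectrum of $H$ near $\operatorname{Re}z$ on the
scale $|\operatorname{Im}z|$. We need $C_z$ at a cost that is polylogarithmic in
$1/|\operatorname{Im}z|$, with $z$ stored in a quantum register.

A \emph{shifted solver of precision $s$} for $H$ is a Boolean circuit with two inputs, both
given to $s$ binary places: a number $z$ with $|z|\le2$ and
$|\operatorname{Im}z|\ge2^{-s}$, and a vector $v\in\mathbb C^N$ with all $|v_j|\le1$. It
returns a vector within distance $2^{-s}$ of $(H-z)^{-1}v$. Let $S_H(s)$ be the least size
of such a circuit.

\subsection{From a classical circuit to a unitary}

A solver acts on the digits of a vector, whereas $C_z$ has to act on amplitudes. The
following statement connects the two.

\begin{proposition}[Classical circuits for unitary matrices]\label{prop:transfer}
Let $U_z$ be $N\times N$ unitaries labelled by bit strings $z$, and let $0<\delta\le1/2$.
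There is an $\ell=O(\log(N/\delta))$, depending only on $N$ and $\delta$, with the following
property. Suppose that a Boolean circuit of size $S$ takes $z$ and any $v\in\mathbb C^N$
whose real and imaginary parts are integers of modulus at most $2^\ell$, and returns
integer approximations of $U_zv$ and $U_z^\dagger v$ with error at most $1$ in every real
coordinate. Then $\sum_z\ket z\bra z\otimes U_z$ can be implemented with error $\delta$ by
$O(S)+N\ell^{O(1)}$ gates.
\end{proposition}

As in Refs.~\cite{NSY,YZZ}, the amplitudes become the coefficients of a linear function
that multiplies a Gaussian. Rotating the argument rotates the coefficients and leaves the
Gaussian unchanged. We give a full proof because we need the explicit dependence on $S$.
The intermediate steps of the classical circuit need not be unitary or well conditioned.

\subsection{Solver for grid matrices}

\begin{proposition}[Nested dissection with a complex shift]\label{prop:solver}
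Every Hermitian grid matrix with $\norm H\le1$ satisfies
\begin{equation}
 S_H(s)\le q^\omega\bigl(L^D+L^{\omega(D-1)}\bigr)\,(s+\log N)^{O(1)} .
\end{equation}
\end{proposition}

The operation count is the classical one \cite{George,LRT}. What matters here is that a
single circuit with short words works for all shifts. The imaginary part of $z$ bounds the
inverse of every pivot block, so the order of elimination can be fixed in advance.

\section{Circuit for Hamiltonian simulation}\label{sec:circuit}

Let $w_k=(3/4)^k$ and $\mu_0=0$. The circuit has three parts and contains no measurements.
\begin{enumerate}
\item For $k=0,\dots,J-1$, compute the shift $z_k=\mu_k+iw_k$. Prepare $m$ fresh qubits in
the state $\ket+$, let each of them control $C_{z_k}$, and rotate each so that its
computational basis records the Pauli operator $Y$. Write the majority
$\varsigma_k\in\{\pm1\}$ into a further qubit, and set
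\begin{equation}
 \mu_{k+1}=\mu_k+\varsigma_kw_k/4 .
\end{equation}
\item Apply the phase $e^{-i\mu_Jt}=\prod_ke^{-i\varsigma_kw_kt/4}$. This takes one
rotation on each majority qubit.
\item Apply the inverse of the first part.
\end{enumerate}
On an eigenvector with eigenvalue $\lambda$, the first part maintains
$|\lambda-\mu_k|\le w_k$ with high probability. It suffices to take $J$ and $m$ of order
$b$.

\begin{proposition}[Simulation from a shifted solver]\label{prop:main}
For every Hermitian $H$ with $\norm H\le1$, the operator $e^{-iHt}$ can be implemented with
error $\epsilon$ by
\begin{equation}
 O(b^2)\,S_H(s)+Nb^{O(1)}
\end{equation}
gates, for some $s=O(b)$.
\end{proposition}

Sparsity is not assumed, and the eigenvalues may be degenerate or arbitrarily close.
Inserting Proposition~\ref{prop:solver} gives the main result.

\begin{corollary}[Grid Hamiltonians]\label{cor:grid}
For every Hermitian grid matrix with $\norm H\le1$, the operator $e^{-iHt}$ can be
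implemented with error $\epsilon$ by $\tO\bigl(q^\omega(L^D+L^{\omega(D-1)})\bigr)$ gates.
For bounded $q$ this is
\begin{equation}
 \tO(N)\ \ (D=1),\qquad \tO(N^{\omega/2})\ \ (D=2),\qquad \tO(N^{2\omega/3})\ \ (D=3).
\end{equation}
In particular, for every fixed $\gamma>0$, $\tO(N^{9/8+\gamma})$ gates suffice for $D=2$ and
$\tO(N^{3/2+\gamma})$ gates suffice for $D=3$.
\end{corollary}

The entries of $H$ enter only as constant input bits of the solver, so no factorization or
diagonalization is done beforehand. The number of qubits is bounded only by the number of
gates. The linear lower bound on queries \cite{BACS} is not contradicted, since our
circuits are large enough to contain every entry of $H$. A counting argument shows that
this much is necessary.

\begin{proposition}[Lower bound]\label{prop:lower}
For every $t\ge1$ there is a diagonal $H$ with $\norm H\le1$ such that implementing
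$e^{-iHt}$ with error $\epsilon$ requires
$\Omega\bigl(N\log(1/\epsilon)/\log(N/\epsilon)\bigr)$ gates, with any number of ancillas.
\end{proposition}

Diagonal matrices belong to all the classes above. Hence Corollary~\ref{cor:grid} is
optimal up to a power of $b$ for $D=1$, and up to a factor $\tO(N^{1/8+\gamma})$ for $D=2$.

\section{Diagonalization of a band matrix without ancillas}\label{sec:band}

The circuit of Ref.~\cite{Arseniev} acts on $n$ qubits only. In one dimension the nearly
linear gate count can be reached under the same restriction.

\begin{proposition}[Band matrices]\label{prop:band}
Let $H$ have bandwidth $d$ and $\norm H\le1$. There are a real diagonal matrix $\Lambda$ and
a circuit $Q$ on exactly $n$ qubits, with $O(dNnb^2)$ gates, such that
$\norm{H-Q\Lambda Q^\dagger}\le\epsilon/t$. Consequently $Qe^{-i\Lambda t}Q^\dagger$
implements $e^{-iHt}$ with error $\epsilon$, using $O(dNnb^2)$ gates and no ancillas.
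\end{proposition}

We build $H$ from its diagonal by updates of rank one. Each update changes the eigenbasis
by a unitary Cauchy-like matrix, whose off-diagonal blocks have small numerical rank.
Classical eigensolvers use this fact for fast multiplication \cite{GuEisenstat,Vogel}. We
use it to factor the matrix into small unitaries that are selected by the bits of the
index. The angles come from classical eigenvalue and singular value decompositions.

For $d=O(1)$, Proposition~\ref{prop:band} replaces the factor $t^{1+1/p}\epsilon^{-1/p}$ of
Eq.~\eqref{eq:old} by a squared logarithm. It also settles the $T$ count up to logarithms,
removing the factor $t$ from the bound of Ref.~\cite{Li} for these matrices.

\begin{corollary}[$T$ count]\label{cor:T}
For a Hamiltonian of bounded bandwidth, $e^{-iHt}$ can be implemented with error $\epsilon$
by a Clifford$+T$ circuit with ancillas and $\tO(\sqrt N)$ $T$ gates. For $t\ge\pi$ and
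small enough $\epsilon$, $\Omega(\sqrt{N\log(1/\epsilon)})$ $T$ gates are necessary in the
worst case.
\end{corollary}

\section{Quantum simulation example: Waves in a heterogeneous medium}\label{sec:wave}

Consider $u_{\tau\tau}=\nabla\cdot(c^2\nabla u)$ on $[0,1]^D$ with Dirichlet boundary
conditions, for physical times $0\le\tau\le T$ with $T\ge1$. The speed $c$ is bounded and
otherwise arbitrary. On a grid with step $h=\Theta(1/L)$, the reduction of Costa, Jordan and
Ostrander \cite{Costa} gives a Schr\"odinger equation with Hamiltonian
\begin{equation}
 \frac1h\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix},
\end{equation}
where $B$ is the vertex--edge incidence matrix with each edge weighted by the local speed.
Attach every edge to its lower endpoint. The Hamiltonian is then a grid matrix with
$q=O(1)$ and norm $O(L)$, so the rescaled time is $t=O(LT)$. In lexicographic order its
bandwidth is $O(L^{D-1})$. Table~\ref{tab:wave} lists the resulting gate counts.

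\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c|c}
Method & $D=1$ & $D=2$ & $D=3$ & Ancillas\\ \hline
Commuting Pauli sets \cite{Arseniev} & $N^2T\,(NT/\epsilon)^{1/p}$ & -- & -- & none\\
Qubitization with a table \cite{LowChuang,ZhangYuan} & $N^2T$ & $N^{3/2}T$ & $N^{4/3}T$
 & polylogarithmic\\
General synthesis \cite{SBM} & $N^2$ & $N^2$ & $N^2$ & none\\ \hline
Corollary~\ref{cor:grid} & $N$ & $N^{9/8+\gamma}$ & $N^{3/2+\gamma}$
 & up to the gate count\\
Proposition~\ref{prop:band} & $N$ & $N^{3/2}$ & $N^{5/3}$ & none
\end{tabular}
\caption{Gate counts for the wave equation with an arbitrary speed profile on $\Theta(N)$
grid points in total. Powers of $\log(NT/\epsilon)$ are omitted.}
\label{tab:wave}
\end{table}

In one and two dimensions the exponent of $N$ improves already at $T=1$. In two dimensions
this holds even with Strassen's algorithm, which gives $N^{1.41}$. In three dimensions the
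new bound is better than qubitization when $T$ exceeds $N^{1/6+\gamma}$.

In two dimensions the gate count, with all data loading included, is also below the
$N^{3/2}T$ operations of explicit classical time stepping. The output is a quantum state,
however, and we prove no classical lower bound.

\section{Conclusion}

We have reduced Hamiltonian simulation, for arbitrary time, to polylogarithmically many
reversible runs of a classical solver for shifted systems. For tridiagonal Hamiltonians
the worst-case gate count is $N$ and the worst-case $T$ count is $\sqrt N$, both up to
logarithmic factors, and the first is attained without ancillas. For five- and
seven-diagonal grid Hamiltonians the gate counts are at most $N^{9/8+\gamma}$ and
$N^{3/2+\gamma}$, again up to logarithmic factors.

These results are asymptotic. The logarithmic factors and the constants of fast matrix
multiplication are large, and we claim no saving at the small sizes simulated in
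Ref.~\cite{Arseniev}. The two-dimensional bound would be optimal up to $N^{o(1)}$ if the
exponent of matrix multiplication were $2$. It remains open whether $N^{1+o(1)}$ gates can
be reached in another way, and whether the bounds of Corollary~\ref{cor:grid} for $D\ge2$
hold with polylogarithmically many qubits.

\appendix

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:transfer}}

The label $z$ is only read, so the error is the maximum over $z$, and we may fix $z$. Put
$K=2N$ and
\begin{equation}
 \mathcal O=\begin{pmatrix}\operatorname{Re}U_z&-\operatorname{Im}U_z\\
 \operatorname{Im}U_z&\operatorname{Re}U_z\end{pmatrix}.
\end{equation}
This matrix is orthogonal. For $\chi=(\ket0-i\ket1)/\sqrt2$ we have
$\mathcal O(\chi\otimes\psi)=\chi\otimes U_z\psi$, so it suffices to implement $\mathcal O$
on $\mathbb C^K$. The given circuit computes integer maps $F(x)$ and $G(x)$ within distance
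$\sqrt K$ of $\mathcal Ox$ and $\mathcal O^\top x$. Let $\sigma$ be a power of two of order
$K^{3/2}\delta^{-6}$, with a sufficiently large constant, and let $P=2^\ell=\sigma^2$.

\emph{Encoding.} The functions
\begin{equation}
 \phi_0(u)=(2\pi\sigma^2)^{-1/4}e^{-u^2/4\sigma^2},\qquad \phi_1(u)=(u/\sigma)\phi_0(u)
\end{equation}
are orthonormal in $L^2(\mathbb R)$. Identify the state $\ket k$, $-P\le k<P$, of an
$(\ell+1)$-qubit register with the indicator function of $[k,k+1)$. For $c\in\{0,1\}$, give
$\ket k$ the amplitude $\pm(\int_k^{k+1}\phi_c^2)^{1/2}$, with the sign of $\phi_c$ on that
cell. Call the normalized result $\hat\phi_c$.

By the mean value theorem, $\phi_c$ equals this amplitude somewhere in the cell. The
squared error summed over all cells is therefore at most
$\norm{\phi_c'}^2\le3/(4\sigma^2)$. By Chebyshev's inequality, the mass of $\phi_c^2$
outside $[-P,P)$ is at most $3/\sigma^2$. Hence $\norm{\hat\phi_c-\phi_c}=O(1/\sigma)$.

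The isometry $\ket c\mapsto\hat\phi_c$ costs $\ell^{O(1)}$ gates at error $1/\sigma$.
Controlled on $c$, prepare the normalized half $k\ge0$ of $\hat\phi_c$ by the
Grover--Rudolph method \cite{GroverRudolph,KitaevWebb}; the required integrals are
elementary expressions in the error function. Then apply a Hadamard gate to the qubit $c$
and, controlled on it, flip the other $\ell$ bits. In two's complement this flip is
$k\mapsto-1-k$, so the other half appears with the sign $(-1)^c$.

The encoding circuit $\mathcal E$ first maps $\ket j$, $1\le j\le K$, to the string of $2K$
bits with a single $1$ in position $j$. It then applies the isometry to each bit. This takes
$K\ell^{O(1)}$ gates. By linearity, a unit vector $\psi\in\mathbb C^K$ is mapped to within
$O(K/\sigma)$ of the unit vector
\begin{equation}
 \Psi_\psi(x,y)=\frac1\sigma\Bigl(\sum_{j=1}^K\psi_jx_j\Bigr)\Gamma(x,y),\qquad
 \Gamma(x,y)=\prod_{j=1}^K\phi_0(x_j)\phi_0(y_j),
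\end{equation}
of $L^2(\mathbb R^{2K})$.

\emph{Change of coordinates.} Perform, modulo $2P$, the updates
\begin{equation}
 y\leftarrow y+F(x),\qquad x\leftarrow x-G(y),\qquad y\leftarrow y+F(x),
\end{equation}
and then exchange $x$ and $y$. Each update is a permutation of the basis states whatever
the rounding errors are. It costs $O(S+K\ell)$ gates by computing, adding and uncomputing
\cite{Bennett}. Let $\Pi$ be the resulting permutation. Extend it to a measure-preserving
bijection of $\mathbb R^{2K}$ that translates unit cells and fixes the points outside
$[-P,P)^{2K}$.

With exact linear maps, the same steps would give the orthogonal map
$R(x,y)=(\mathcal Ox,-\mathcal O^\top y)$, and $\Psi_{\mathcal O\psi}\circ R=\Psi_\psi$. Let
$r=\sigma^{1/3}$, and let $\mathcal B$ be the ball $\norm u\le\sigma r$ in
$\mathbb R^{2K}$. Since $\sigma r\ll P$, no addition wraps around for $u\in\mathcal B$. Each
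exact update has norm at most $2$, so
\begin{equation}
 \norm{\Pi(u)-Ru}=O(\sqrt K),\qquad u\in\mathcal B .
\end{equation}

\emph{Error.} Moving the basis states by $\Pi$ sends $\Psi_\psi$ to
$\Psi_\psi\circ\Pi^{-1}$. Its distance from $\Psi_{\mathcal O\psi}$ equals
$\norm{f-f'}$, where $f=\Psi_{\mathcal O\psi}\circ R$ and
$f'=\Psi_{\mathcal O\psi}\circ\Pi$ are unit vectors. On $\mathcal B$,
\begin{equation}
 \Gamma(\Pi(u))=\Gamma(u)\bigl(1+O(r\sqrt K/\sigma)\bigr).
\end{equation}
The linear factor has modulus at most $r$ and changes by $O(\sqrt K/\sigma)$. Therefore
$|f-f'|\le\alpha\Gamma$ on $\mathcal B$, with
$\alpha=O(r^2\sqrt K/\sigma)=O(\sqrt K\sigma^{-1/3})$.

Under the density $|f|^2=|\Psi_\psi|^2$, the mean of $\norm u^2/\sigma^2$ is $2K+2$. By
Markov's inequality, the part of $f$ outside $\mathcal B$ has norm
$\beta\le\sqrt{2K+2}/r$. Splitting the inner product over $\mathcal B$ and its complement
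gives $\operatorname{Re}\langle f,f'\rangle\ge1-\beta^2-\alpha-\beta$. Hence
\begin{equation}
 \norm{f-f'}^2=O(\sqrt K\sigma^{-1/3}).
\end{equation}
The circuit $\mathcal E^\dagger\Pi\mathcal E$ thus implements $\mathcal O$ with error
$O(K^{1/4}\sigma^{-1/6}+K/\sigma)$, which is at most $\delta$ by the choice of $\sigma$.
\qed

\subsection{Proof of Proposition~\ref{prop:solver}}

\emph{Elimination.} The \emph{level} of a site is the largest $k$ such that $2^k$ divides
one of its coordinates, so $0\le k\le\log_2L$. A \emph{$k$-cell} is a closed cube
$\prod_j[2^ka_j,2^k(a_j+1)]$ with integers $a_j$. Start from $M_0=H-z$ and $v_0=v$. The
matrix $M_k$ and the vectors $v_k,x_k$ are indexed by the states at sites of level at
least $k$. Superscripts $1$ and $2$ refer to level $k$ and to the higher levels. We compute
\begin{gather}
 X_k=(M_k^{11})^{-1},\qquad M_{k+1}=M_k^{22}-M_k^{21}X_kM_k^{12},\qquad
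 v_{k+1}=v_k^2-M_k^{21}X_kv_k^1, \label{eq:forward}\\
 x_k^1=X_k(v_k^1-M_k^{12}x_{k+1}),\qquad x_k^2=x_{k+1}. \label{eq:backward}
\end{gather}
The first line is evaluated for increasing $k$ and the second for decreasing $k$, with
empty blocks omitted at the top level. Then $M_kx_k=v_k$ for all $k$, and $x_0$ is the
solution.

We claim that $M_k$ couples two sites only if some $k$-cell contains both. For $k=0$ this
is the definition of a grid matrix. A site of level $k$ has no coordinate divisible by
$2^{k+1}$. It is therefore interior to a unique $(k+1)$-cell, which contains every $k$-cell
through that site. Thus $M_k^{11}$ is block diagonal with one block per $(k+1)$-cell, and
eliminating a block changes only entries between sites of that cell. Every $k$-cell lies
in a $(k+1)$-cell, so the claim follows for $k+1$.

There are $O((L/2^k)^D)$ relevant $(k+1)$-cells, and each contains $O(2^{k(D-1)})$ sites of
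level at least $k$. In each cell, step $k$ needs one inversion and $O(1)$ sums and products
of matrices of size $O(q2^{k(D-1)})$. If a product of size $m$ is charged $m^\omega$, the
products of step $k$ cost
\begin{equation}
 O\bigl((L/2^k)^Dq^\omega2^{k\omega(D-1)}\bigr)
 =O\bigl(q^\omega(L^D+L^{\omega(D-1)})\bigr).
 \label{eq:levelcost}
\end{equation}

\emph{Word length.} A principal submatrix of $H-z$ is a Hermitian matrix minus $z$, so its
inverse has norm at most $2^s$. The matrix $X_k$ is a block of the inverse of the principal
submatrix on levels at most $k$, so $\norm{X_k}\le2^s$. The matrix $M_k$ is the Schur
complement of a principal submatrix of $M_0$, so $\norm{M_k}\le3+9\cdot2^s$. Finally, $x_k$
is part of $x_0$ and $v_k=M_kx_k$. All exact intermediate results therefore have norm at
most $\kappa=(N2^s)^{O(1)}$, and we take $\kappa$ to be a power of two.

Regard Eqs.~\eqref{eq:forward} and \eqref{eq:backward} as a sequence of $O(\log N)$ sums,
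products and inversions of whole matrices. Each operation has Lipschitz constant
$O(\kappa^2)$ within distance $1/(2\kappa)$ of its exact arguments. Suppose that $H$ is
rounded, and every operation is performed, with error at most $\eta$ in norm. By induction,
all accumulated errors are at most $\kappa^{O(\log N)}\eta$, provided this is below
$1/(2\kappa)$. So some $\eta$ with $\log(1/\eta)=O(\log N\log\kappa)$ gives final error at
most $2^{-s}$. Rounding preserves the pattern of zeros. This is the usual argument for
logarithmic stability \cite{DDH}.

It remains to invert a computed block $A$, for which $\norm A,\norm{A^{-1}}\le2\kappa$. Put
$E=1-AA^\dagger/(2\kappa)^2$, so that $0\preceq E\preceq1-(2\kappa)^{-4}$. Then
\begin{equation}
 (2\kappa)^{-2}A^\dagger\prod_{j=0}^{h-1}\bigl(1+E^{2^j}\bigr)
 =A^{-1}\bigl(1-E^{2^h}\bigr).
\end{equation}
With $h=O(\log\kappa+\log\log(1/\eta))$ the truncation error is at most $\eta/2$. The formula
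uses $O(h)$ sums and products of matrices of norm $\kappa^{O(1)}$. By the same Lipschitz
argument, words of $O(h\log\kappa+\log(1/\eta))$ bits make its rounding error at most
$\eta/2$.

The number of levels, the number of products per cell and the word length are all
$(s+\log N)^{O(1)}$. Together with Eq.~\eqref{eq:levelcost}, this proves the bound. \qed

\subsection{Proof of Proposition~\ref{prop:main}}

Take $J=\lceil\log_{4/3}(4t/\epsilon)\rceil$, and let $m$ be the least odd integer with
$Je^{-m/4}\le\epsilon^2/64$. Both are $O(b)$. First suppose that the controlled Cayley
transforms are exact.

Let $\psi_\lambda$ be an eigenvector of $H$ with eigenvalue $\lambda$. The first part of the
circuit leaves $\psi_\lambda$ unchanged and acts on the ancillas by a unitary
$\mathcal A_\lambda$. A completed test qubit is afterwards used only as a control. The bits
in $\mathcal A_\lambda\ket0$ are therefore distributed as if each had been measured at once.

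We have $|\lambda-\mu_0|\le w_0$. Suppose that $|\lambda-\mu_k|\le w_k$, and put
$u=(\lambda-\mu_k)/w_k\in[-1,1]$. The eigenvalue of $C_{z_k}$ is $(u+i)/(u-i)$, with
imaginary part $2u/(1+u^2)$. The $m$ tests are independent, and each gives $+1$ with
probability
\begin{equation}
 \frac12+\frac{u}{1+u^2}.
\end{equation}
Moreover $|\lambda-\mu_{k+1}|=w_k|u-\varsigma_k/4|$. If $|u|\le1/2$, this is at most
$w_{k+1}$ for either value of $\varsigma_k$. If $|u|>1/2$, it is at most $w_{k+1}$ when
$\varsigma_k$ is the sign of $u$. In that case each test shows the correct sign with
probability at least $9/10$, and by Hoeffding's inequality the majority fails with
probability at most $e^{-m/4}$. Hence $|\lambda-\mu_J|\le w_J$ except with probability
$\epsilon^2/64$.

Let $\Phi$ be the phase applied in the second part. Then
\begin{equation}
 \norm{\mathcal A_\lambda^\dagger\Phi\mathcal A_\lambda\ket0-e^{-i\lambda t}\ket0}
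 =\norm{(\Phi-e^{-i\lambda t})\mathcal A_\lambda\ket0}
 \le tw_J+2\cdot\frac\epsilon8\le\frac\epsilon2 .
\end{equation}
The error vectors belonging to an orthonormal eigenbasis are orthogonal, so the same bound
holds for every unit input.

Now replace each of the $2Jm$ controlled Cayley transforms by the circuit of
Proposition~\ref{prop:transfer}, with $\delta=\epsilon/(4Jm)$. The control bit is included
in the label. This adds error at most $\epsilon/2$, and $\ell=O(b)$.

Take $s=\max(\ell+3,2J)$. On every branch, the shifts have at most $2J$ binary places and
satisfy $|z_k|\le\sqrt2$ and $2^{-2J}\le\operatorname{Im}z_k\le1$. They are thus valid
inputs of a solver of precision $s$. Given an integer vector $v$, apply the solver to
$2^{-\ell-1}v$ with the shifts $z_k$ and $\bar z_k$, and use Eq.~\eqref{eq:cayley}. This
yields $C_{z_k}v$ and $C_{z_k}^\dagger v$ with error at most $2^{\ell+2-s}\le1/2$, and
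rounding to integers leaves an error of at most $1$ per real coordinate. Each controlled
transform therefore costs $O(S_H(s))+Nb^{O(1)}$ gates. The rest of the circuit costs
$b^{O(1)}$ gates. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Take $H=\diag(\theta_j/t)$, where each $\theta_j\in[0,1]$ is a multiple of $5\epsilon$. This
gives at least $(5\epsilon)^{-N}$ unitaries $e^{-iHt}$, at pairwise distance greater than
$4\epsilon$. Suppose that each is implemented with at most $g\le N$ gates; otherwise there
is nothing to prove.

Such a circuit involves at most $n+2g$ qubits, so there are $(n+2g)^{O(g)}$ layouts. Round
every one-qubit gate to a net of mesh $\epsilon/g$. This changes the circuit by at most
$\epsilon$ and leaves $(N/\epsilon)^{O(g)}$ circuits in total. Different targets give
different rounded circuits. Hence $g\log(N/\epsilon)=\Omega(N\log(1/\epsilon))$. \qed

\subsection{Proof of Proposition~\ref{prop:band} and Corollary~\ref{cor:T}}

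A gate is \emph{multiplexed} by some qubits if it applies an independently chosen unitary
for each of their basis states. We use four known facts, all exact and without ancillas.
\begin{enumerate}
\item[(a)] A diagonal unitary on $m$ qubits costs $O(2^m)$ gates \cite{Welch}. By Euler
angles, a multiplexed one-qubit gate is a product of three diagonal unitaries and two
Hadamard gates.
\item[(b)] By recursive cosine--sine decomposition, a $k$-qubit unitary multiplexed by $m$
qubits is a product of $2^k-1$ multiplexed one-qubit gates on these $k+m$ qubits
\cite{SBM}. It therefore costs $O(4^k2^m)$ gates.
\item[(c)] A one-qubit gate with $j\ge1$ controls costs $O(j^2)$ gates \cite{Barenco}.
\item[(d)] A permutation of the $2^n$ basis states is a product of $2n-1$ multiplexed NOT
gates, the layers of a Bene\v s network \cite{Benes}. It therefore costs $O(Nn)$ gates.
\end{enumerate}
A \emph{dyadic interval} is a set of indices $\{a2^k,\dots,(a+1)2^k-1\}$, and $I^c$ denotes
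the complement of $I$. The next lemma is a unitary version of the ULV factorization of
Ref.~\cite{CGP}.

\begin{lemma}\label{lem:compress}
Let $V$ be an $N\times N$ unitary and $r=2^\rho$. Suppose that, for every dyadic interval
$I$, the block $V[I,I^c]$ is within Frobenius distance $\delta$ of a matrix of rank at most
$r$. Then $V$ is within distance $N^{3/2}\delta$ of an $n$-qubit circuit with $O(Nr)$ gates.
The same operator is also a product of $O(nr)$ multiplexed one-qubit gates.
\end{lemma}

\begin{proof}
If $r\ge N$, use (b). Otherwise proceed in stages $k=\rho+1,\dots,n$. Number the bits of an
index from $0$, starting with the lowest. An index is \emph{active} at stage $k$ if its
bits $\rho,\dots,k-2$ vanish. A dyadic interval $I$ of length $2^k$ contains a set $A_I$ of
$2r$ active indices. For $k<n$, let $B_I\subset A_I$ be the half whose bit $k-1$ equals
one; these indices become inactive at the next stage. For $k=n$, let $B_I=A_I$.

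At stage $k$ we replace $V$ by $\mathcal L_k^\dagger V\mathcal R_k$. Both factors are direct
sums of unitaries on the sets $A_I$ and of the identity elsewhere. They preserve the
singular values of $V[I',I'^c]$ for all dyadic $I'$ of length at least $2^k$, so the
hypothesis remains valid at later stages.

Choose $\mathcal L_k$ from the singular value decompositions of the blocks $V[A_I,I^c]$, so
that $\norm{V[B_I,I^c]}_F\le\delta$ afterwards. For $k=n$ this condition is empty. Then
choose $\mathcal R_k$, by polar decomposition, so that $V[B_I,A_I]$ vanishes outside the
columns $B_I$ and $V[B_I,B_I]$ is positive semidefinite. This does not change
$\norm{V[B_I,I^c]}_F$.

Let $Z$ be the set of indices inactive at stage $k$, and put
$\varphi=\sum_{i\in Z}(1-\operatorname{Re}V_{ii})$. Stage $k$ does not change these diagonal
entries. A positive contraction $X$ satisfies $\tr X\ge\norm X_F^2$, and the rows of $V$ are
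unit vectors. After the stage we therefore have
\begin{equation}
 |B_I|-\tr V[B_I,B_I]\le\delta^2+\norm{V[B_I,Z]}_F^2 .
\end{equation}
The columns are unit vectors too, so
\begin{equation}
 \sum_I\norm{V[B_I,Z]}_F^2\le\sum_{i\in Z}(1-|V_{ii}|^2)\le2\varphi .
\end{equation}
Adding the sets $B_I$ to $Z$ thus raises $\varphi$ to at most $3\varphi+N\delta^2$.
Initially $\varphi=0$, and at the end $Z$ contains every index. The final matrix satisfies
$\norm{V-1}_F^2=2\varphi\le3^nN\delta^2\le N^3\delta^2$. Hence the original $V$ is within
$N^{3/2}\delta$ of
\begin{equation}
 \mathcal L_{\rho+1}\cdots\mathcal L_n\,\mathcal R_n^\dagger\cdots\mathcal R_{\rho+1}^\dagger .
\end{equation}

Each factor of stage $k$ acts on the $\rho+1$ qubits $0,\dots,\rho-1,k-1$. It is multiplexed
by the $n-k$ highest qubits and controlled on the remaining $j=k-\rho-1$ qubits being zero.
By (b) and (c) it costs $O((j+1)^22^{-j}Nr)$ gates, and the sum over $j$ is $O(Nr)$. Viewed
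as multiplexed by all other qubits, each factor is a product of fewer than $2r$ multiplexed
one-qubit gates.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $A=\diag(a_1,\dots,a_M)$ with $a_i\in[-3,3]$ and $a_{i+1}-a_i\ge\Delta$, where
$0<\Delta\le1/2$. Let $V$ be a unitary with
$A\pm vv^\dagger=V\diag(\nu_1,\dots,\nu_M)V^\dagger$ and $\nu_1\le\dots\le\nu_M$. For every
interval of indices $I$ and every integer $h\ge1$, the block $V[I,I^c]$ is within Frobenius
distance $3^{-h}\sqrt M$ of a matrix of rank $O(h\log(1/\Delta))$.
\end{lemma}

\begin{proof}
The eigenvalue equation gives $(a_i-\nu_j)V_{ij}=\mp v_i(v^\dagger V)_j$. Interlacing gives
$a_{j-1}\le\nu_j\le a_{j+1}$ whenever these entries exist. Let $I=\{i_1,\dots,i_2\}$ and
$\xi=a_{i_1}-\Delta$. Every column $j\le i_1-2$ has $\nu_j\le\xi$.

Divide the rows of $I$ into $O(\log(1/\Delta))$ groups according to
$2^k\Delta\le a_i-\xi<2^{k+1}\Delta$. In group $k$ put $c=\xi+\frac32\,2^k\Delta$. Then
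$|c-a_i|\le(c-\nu_j)/3$, and
\begin{equation}
 \frac1{a_i-\nu_j}=\sum_{l\ge0}\frac{(c-a_i)^l}{(c-\nu_j)^{l+1}} .
\end{equation}
Keeping $h$ terms gives rank at most $h$ in each group and changes $V_{ij}$ by at most
$3^{-h}|V_{ij}|$. The columns $j\ge i_2+2$ are treated symmetrically. The two remaining
columns add at most $2$ to the rank. Finally, $\norm V_F=\sqrt M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
We may assume $d\le N$. Let $H_j$ be the block diagonal part of $H$ with blocks of size
$2^j$. Then $H_0$ is diagonal, $H_n=H$ and $\norm{H_j}\le1$. In each block, $H_j-H_{j-1}$
has rank at most $2d$ and norm at most $1$. Add the terms of its spectral decomposition one
at a time, simultaneously in all blocks. This leads from $H_0$ to $H$ in $2dn$ steps,
through matrices of norm at most $2$. Each step adds a Hermitian matrix of rank at most one
in every block.

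Put $\Delta=\epsilon/(4dnNt)$. We maintain a block diagonal unitary $W$ and a real diagonal
$\Lambda$, starting from $W=1$ and $\Lambda=H_0$. The product $W\Lambda W^\dagger$ will equal
the current matrix up to an accumulated perturbation. Whenever the block size doubles, sort
$\Lambda$ within the new blocks and absorb the permutation into $W$.

A step is performed in each block, of size $M$, as follows. Add
$\Delta\diag(0,\dots,M-1)$ to $\Lambda$, which makes the gaps at least $\Delta$. Express the
new term of rank one in the basis $W$ as $\pm vv^\dagger$. Diagonalize the sum by a unitary
$V$ as in Lemma~\ref{lem:cauchy}. Then replace $W$ by $WV$ and $\Lambda$ by the new sorted
eigenvalues.

Each step adds a perturbation of norm at most $N\Delta$. The total is at most
$\epsilon/(2t)$, so all eigenvalues stay in $[-3,3]$. At the end
$\norm{H-W\Lambda W^\dagger}\le\epsilon/(2t)$, and $W$ is a product of $n$ permutations and
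$2dn$ block diagonal unitaries.

Put $\delta=\epsilon/(24dnN^{3/2}t)$. By Lemma~\ref{lem:cauchy} with $h=O(b)$, each block
diagonal factor satisfies the hypothesis of Lemma~\ref{lem:compress} with $r=O(b^2)$. For a
dyadic interval that is a union of blocks, the hypothesis holds trivially. Replace these
factors by their circuits, and use (d) for the permutations. The result $Q$ has
$O(dnNb^2+n^2N)=O(dNnb^2)$ gates, and $\norm{Q-W}\le2dnN^{3/2}\delta=\epsilon/(12t)$. Since
$\norm\Lambda\le3$,
\begin{equation}
 \norm{H-Q\Lambda Q^\dagger}\le\frac\epsilon{2t}+6\norm{Q-W}\le\frac\epsilon t .
\end{equation}
Finally, $\norm{e^{-iHt}-e^{-iH't}}\le t\norm{H-H'}$ for Hermitian $H$ and $H'$, and
$e^{-i\Lambda t}$ costs $O(N)$ gates by (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
Gosset, Kothari and Wu \cite{GKW} proved that the worst-case $T$ count of an $n$-qubit
diagonal unitary, at error $\eta$ and with ancillas, is
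$\Theta(\sqrt{N\log(1/\eta)}+\log(1/\eta))$. Apply Proposition~\ref{prop:band} with error
$\epsilon/2$. By Lemma~\ref{lem:compress}, (a) and (d), the operator
$Qe^{-i\Lambda t}Q^\dagger$ is a product of $O(dn^2b^2)$ diagonal unitaries and Hadamard
gates. Implementing each diagonal factor with error $\eta=\epsilon/b^{O(1)}$ gives the upper
bound. For $t\ge\pi$, every diagonal unitary equals $e^{-iHt}$ for a diagonal $H$ with
$\norm H\le1$. This gives the lower bound.
\end{proof}

\end{document}
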